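# Circular (4−ε)-coloring of signed triangle-free graphs on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kardoš, Narboni, Naserasr and Wang proved that every signed bipartite planar simple graph on n vertices has circular chromatic number at most 4 − 4/⌊(n+2)/2⌋. We extend this theorem to all surfaces. A triangle-free graph embedded with large edge-width has circular chromatic number below 4 for every signature if and only if the surface is orientable or the graph contains no quadrangulation of it. For such graphs that are bipartite, the planar bound holds unchanged.

## 1. Introduction

Graphs are finite and simple unless called multigraphs. Surfaces are closed and connected. The *edge-width* of an embedded graph is the length of a shortest noncontractible cycle, or ∞ if there is none. A *quadrangulation* is an embedded graph whose faces are all discs bounded by 4-cycles.

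A *circular r-coloring* of a signed graph (G,σ) maps the vertices to a circle of circumference r. The ends of a positive edge must be at distance at least 1. Each end of a negative edge must be at distance at least 1 from the antipode of the other. The infimum of the feasible r is χ_c(G,σ) [NWZ].

### Previous results

- Kardoš, Narboni, Naserasr and Wang [KNNW] proved the sharp bounds χ_c ≤ 4 − 4/⌊(n+2)/2⌋ for signed bipartite planar graphs and χ_c ≤ 4 − 2/⌊(n+1)/2⌋ for signed 2-degenerate graphs.
- Li, Li and Wang [LLW] proved χ_c < 4 for signed planar graphs of girth at least 5.
- Jafari [J], building on Alon, Bucić and Davies, proved a general approximation theorem for flows. Naserasr [N] used it to bound χ_c for signed planar graphs in terms of negative girth. His theorem gives χ_c < 4 for all signed triangle-free planar graphs.
- The same approximation method gives χ_c < 4 whenever every subgraph on v ≥ 2 vertices has at most 2v−3 edges (Lemma 3(a) below).
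- On nonorientable surfaces, Youngs' parity obstruction [Y] gives quadrangulations with χ_c ≥ 4. Signed versions appear in [NPW].

These upper bounds stop at the plane or at 2v−3 edges, while a quadrangulation of the orientable surface of genus g has 2v−4+4g edges.

For unsigned triangle-free graphs of large edge-width there are 3-coloring theorems [H, MS, DKT]. They have no signed counterpart, since signed bipartite planar graphs already have χ_c arbitrarily close to 4. For the same reason, there is no room for the additive loss in coloring–flow duality on surfaces [DGMVZ].

### The new result

**Theorem 1.** For every surface Σ there is an integer w with the following property. Let G be a triangle-free graph on n ≥ 2 vertices, embedded in Σ with edge-width at least w. Then the following are equivalent.

1. χ_c(G,σ) < 4 for every signature σ.
2. Σ is orientable, or no subgraph of G is a quadrangulation of Σ.

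When they hold, every signature satisfies

$$\chi_c(G,\sigma)\le 4-\frac{2}{\lfloor (n+1)/2\rfloor},\qquad\text{and}\qquad \chi_c(G,\sigma)\le 4-\frac{4}{\lfloor (n+2)/2\rfloor}\quad\text{if } G \text{ is bipartite.}$$

The new content is (2) ⇒ (1). The planar theorem of [KNNW] is the bipartite case on the sphere. Their examples, drawn in a disc, show that the bipartite bound is sharp on every surface.

Some edge-width hypothesis is necessary. The toroidal graph K₃,₄ also quadrangulates the projective plane, so by Section 2.2 it has a signature with χ_c ≥ 4.

To prove (2) ⇒ (1), we show that a minimal counterexample has boundedly many faces longer than 4. We then reduce it locally to a lattice. There each "charged" face, as defined below, could be traded for a hexagonal face, so few charged faces survive. Once all charged faces lie in one disc, we construct a flow with uniform slack outside that disc. The slack lets us correct the flow on noncontractible cycles.

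### Quoted results

Besides Edmonds' description of the forest polytope and the fractional Nash-Williams–Tutte theorem (see [S]), we use three results.

**Tight cycles** [NWZ]. If G is not a forest, then χ_c(G,σ) = 2ℓ/q, where ℓ is the length of a cycle of G and q is a positive integer.

**Surface minors** [RS]. Let K be a cubic graph embedded in a surface Σ other than the sphere. Every graph embedded in Σ with sufficiently large face-width contains a subdivision of K, up to a homeomorphism of Σ. Here the face-width is the least number of points in which a noncontractible closed curve meets the graph.

**Splitting off** [L]. In a multigraph with all degrees even, the edges at any vertex can be split off in pairs so that the local edge-connectivity between any two other vertices is preserved.

## 2. Preliminaries

### 2.1 Colorings and charges

Define c(e) ∈ ℝ/4ℤ to be 2 for a positive edge and 0 for a negative edge. From now on a *coloring* is a map θ: V → ℝ/4ℤ such that

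$$\theta(v)-\theta(u)\in c(uv)+(-1,1)\quad\text{for every edge } uv.$$

By rescaling the circle, a coloring exists exactly when χ_c < 4. A small perturbation of a coloring is again a coloring. A signed graph with no coloring is *bad*.

*Switching* at a vertex adds 2 to c on its edges. It preserves colorability, because we can add 2 to the color of that vertex.

The *charge* of a walk is the sum of c along it. The walk is *neutral* if its charge is 0 and *charged* if it is 2. The charge of a face is that of its boundary walk. Switching preserves the charges of closed walks.

By summing along paths from a root in each component, a coloring exists exactly when there is an antisymmetric real function f on the oriented edges with

$$|f(e)|<1\ \text{ for every edge } e,\qquad f(W)\equiv c(W)\pmod 4\ \text{ for every closed walk } W. \tag{1}$$

### 2.2 The obstruction

Suppose Σ is nonorientable, so that H₁(Σ;ℤ) ≅ ℤ^r ⊕ ℤ₂. Orient the faces of a cellularly embedded graph arbitrarily. The integral cycle

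$$z=\tfrac12\sum_F\partial F \tag{2}$$

represents the element of order two.

If the graph is a quadrangulation, choose a cocycle c with values in {0,2} and c(z) = 2. This is a signature with all faces neutral. Any f satisfying (1) has f(∂F) ≡ 0 (mod 4) and |f(∂F)| < 4, so f(∂F) = 0 for every face. Thus f(z) = 0, contradicting c(z) = 2.

This is Youngs' argument, and it proves the implication from statement 1 to statement 2 of Theorem 1.

### 2.3 Approximation

The next two lemmas are forms of the method of Alon–Bucić–Davies and Jafari [J]. We include a proof, following the energy argument in [N], and claim no novelty for them.

**Lemma 2.** Let g₁,…,g_m ∈ ℤ^d span ℝ^d. Let p ∈ ℝ^m be a convex combination of the incidence vectors of the bases among them. For every y ∈ ℝ^d there are reals t_j with |t_j| ≤ p_j/2 and ∑ t_j g_j ∈ y + ℤ^d.

*Proof.* By compactness we may assume that p lies in the relative interior of the base polytope. Put L(s) = ∑ e^{s_j} g_j g_jᵀ. By Cauchy–Binet, det L(s) is a positive combination of the terms exp(∑_{j∈B} s_j) over all bases B. Hence log det L(s) − p·s attains a minimum. At the minimum,

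$$e^{s_j}g_j^{\mathsf T}L^{-1}g_j=p_j\quad\text{for all } j.$$

Choose v ∈ y + ℤ^d minimizing vᵀL⁻¹v. Comparing v with v ± g_j gives |g_jᵀL⁻¹v| ≤ ½ g_jᵀL⁻¹g_j. Take t_j = e^{s_j} g_jᵀL⁻¹v. Then |t_j| ≤ p_j/2 and ∑ t_j g_j = v. ∎

**Lemma 3.** Give each edge e of an oriented loopless multigraph a bounded nonempty open interval J_e ⊂ ℝ.

**(a)** Suppose all |J_e| < 4, and every set U of at least two vertices satisfies

$$\sum_{e\in E(U)}(4-|J_e|)<4(|U|-1).$$

Then some θ: V → ℝ/4ℤ has θ(v) − θ(u) ∈ J_{uv} + 4ℤ for every edge uv. In particular, a signed graph is colorable if every such U spans at most 2|U|−3 edges.

**(b)** Suppose that for every partition of V into k ≥ 2 parts, the intervals of the crossing edges have total length greater than 4(k−1). Then for every β: V → ℝ/4ℤ with sum zero, there are values f(e) ∈ J_e whose net outflow at each vertex v is β(v) modulo 4.

*Proof.* In both parts we take f(e) = m_e + 4t_e, where m_e is the midpoint of J_e and t comes from Lemma 2. We choose p with 4p_e < |J_e|, so that f(e) ∈ J_e.

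(a) Assume the multigraph is connected. A slight enlargement of the vector (1 − |J_e|/4) lies in the forest polytope. So some convex combination x of spanning trees has x_e > 1 − |J_e|/4 for all e.

Let g_e record the signed incidences of e with a system of fundamental cycles. The bases are the complements of spanning trees, so we may take p = 1 − x. Choose y so that f sums to 0 modulo 4 on every fundamental cycle. Then f is, modulo 4, the difference function of some θ.

(b) By the Nash-Williams–Tutte theorem, some convex combination p of spanning trees has p_e < |J_e|/4 for all e. Let g_e be the signed vertex-incidence vector of e, with the coordinate of one fixed vertex omitted. Choose y to prescribe β at the other vertices. The last congruence follows by summation. ∎

A triangle-free planar graph on v ≥ 3 vertices has at most 2v−4 edges. So Lemma 3(a) gives χ_c < 4 on the sphere. **From now on Σ is not the sphere.** Put κ = 4 − 4χ(Σ), where χ(Σ) is the Euler characteristic. A face is *long* if its length exceeds 4.

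## 3. Reducible configurations and minimal bad graphs

**Lemma 4.** Let G be bad and triangle-free, and let C be a 4-cycle bounding a disc. Deleting the vertices inside the disc leaves a bad graph.

*Proof.* Suppose the remaining graph has a coloring θ. We apply Lemma 3(a) to the graph in the closed disc. Omit one edge of C. Give the other three edges of C intervals of small length δ, centered at their differences under θ. Give all remaining edges their usual intervals, of length 2.

Consider a set consisting of u interior vertices and j vertices of C. If j ≤ 1, the required inequality follows from the planar edge bound. If j ≥ 2, the set spans at most 2(u+4) − 4 − 4 = 2u edges not on C. The sum in Lemma 3(a) is then at most

$$4u+(j-1)(4-\delta)<4(u+j-1).$$

After a rotation, the resulting map differs from θ on C by at most 3δ. For small δ it combines with θ outside the disc to color G, a contradiction. ∎

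**Lemma 5.** Let G be a subgraph-minimal bad triangle-free graph in Σ with edge-width greater than κ+4. Then G is cellularly embedded, has minimum degree at least 2, and satisfies

$$\sum_F(|F|-4)\le\kappa.$$

Moreover, every 4-cycle of G bounds a face.

*Proof.* First let H be any connected subgraph with minimum degree at least 2, with v vertices and e ≥ 2v−2 edges. Suppose a regular neighborhood of H has b boundary curves. Then v − e + b ≥ χ(Σ). The corresponding boundary walks have lengths ℓ_j ≥ 4, and

$$\sum_j(\ell_j-4)=2e-4b\le 4v-2e-4\chi(\Sigma)\le\kappa.$$

Each walk is thus shorter than the edge-width, so each boundary curve bounds a disc. This disc cannot contain H, which has too many edges to be planar. Hence H is cellular and satisfies the claimed inequality.

By minimality, G is connected and has minimum degree at least 2. We show that it has at least 2|V(G)|−2 edges.

Among sets W of at least two vertices, maximize |E(W)| − 2|W|, and subject to that maximize |W|. By Lemma 3(a) the maximum is at least −2. Take a minimal W₀ ⊆ W with |W₀| ≥ 2 and |E(W₀)| ≥ 2|W₀|−2. It induces a graph H as above. So G − W lies in a union of discs and is planar.

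Suppose W ≠ V(G). Color G[W], delete its edges, and identify W to a single root. Shift the interval of each edge at W by the color of its end in W.

By the choice of W, a nonempty set U outside W spans, together with the root, at most 2|U|−1 edges. Sets avoiding the root satisfy the planar bound. Lemma 3(a) therefore extends the coloring to G, a contradiction. So W = V(G), and the first paragraph applies to G.

The last assertion follows from Lemma 4. ∎

The next lemma is where we use that the charges take only two values.

**Lemma 6.** Let p and q be adjacent vertices of degree 3, with other neighbors a, b and a′, b′ respectively, all distinct. Suppose aa′ and bb′ are edges, and exactly one of the cycles pqa′a and pqb′b is charged. If G is bad, then so is G − pq.

*Proof.* By symmetry and switching, assume that bb′ is the only charged edge among the seven edges mentioned.

Suppose G − pq has a coloring. Lift the colors along the path b, p, a, a′, q, b′ to real numbers, with consecutive ones differing by less than 1. Denote these numbers by the names of the vertices.

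We have |b − b′| < 5. Since bb′ is charged, it follows that |b − b′| < 3. Also |a − a′|, |a − b′| and |b − a′| are less than 3. Therefore the nonempty intervals

$$(\max(a,b)-1,\ \min(a,b)+1)\quad\text{and}\quad(\max(a',b')-1,\ \min(a',b')+1)$$

are at distance less than 1. Recolor p and q by points of these intervals that differ by less than 1. This colors G, a contradiction. ∎

## 4. Fine sequences and folds

Fix a Riemannian metric on Σ. A face *meets* a set if its closure does. The *mesh* of an embedded graph is the largest diameter of a face.

As Σ is not the sphere, a cycle of small diameter bounds a unique disc, its *interior*, and this disc is small. Likewise, a disc face with small boundary is small. A graph is *clean* if each of its 4-cycles bounds a face.

Let Y ⊂ Σ be finite. A sequence (G_i) of signed graphs in Σ is *fine* with respect to Y if:

- each G_i is bad, triangle-free, clean and cellular, with minimum degree at least 2;
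- the mesh tends to 0;
- every neighborhood of Y contains all long faces of G_i for large i;
- if Σ is nonorientable, each G_i has a long face.

**Lemma 7.** If no w makes statement 2 of Theorem 1 imply statement 1, then a fine sequence exists for some Y.

*Proof.* Take counterexamples with edge-width tending to infinity, and pass to minimal bad subgraphs. Lemma 5 applies to them. In the nonorientable case they are not quadrangulations, so each has a long face.

Their faces have length at most κ+4, so their face-width tends to infinity. Apply the surface minor theorem to cellular cubic graphs of smaller and smaller mesh. After taking a subsequence and applying homeomorphisms of Σ, the mesh of G_i tends to 0.

There are at most κ long faces. Along a further subsequence they converge to a finite set Y. ∎

We keep Y fixed and will show that no fine sequence exists.

### Folding and cleaning

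The following operations are used only well inside a disc where the graph is bipartite and all faces are small quadrilaterals.

A clean graph has no K₂,₃ there, because one of its 4-cycles would have a vertex inside. Consequently every vertex q there has degree k ≥ 3. The faces at q are q b_j w_j b_{j+1}, with indices modulo k, and the w_j are distinct.

To **fold at q with spare b_k**, do the following.

1. Switch at some of b₂,…,b_{k−1} so that c(b_j w_j) = c(w_j b_{j+1}) for 1 ≤ j ≤ k−2.
2. Delete q and identify b₁,…,b_{k−1} to a single vertex b.
3. Keep one edge from each of the resulting k−2 parallel pairs.

Any neighbor of q may serve as the spare. In the embedding, we delete qb_k and contract the other edges at q. The faces at q are replaced by the quadrilateral b w_{k−1} b_k w_k, and all other faces keep their lengths and charges.

The result is simple, since every 4-cycle through q was a face. It is still bipartite in the disc, and hence triangle-free. Its minimum degree is at least 2.

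**Lemma 8.** Folding preserves badness.

*Proof.* Suppose the folded graph has a coloring θ. Perturb it so that θ(b_k) − θ(b) ∉ {0,2}. Give b₁,…,b_{k−1} the color θ(b).

One of the two antipodal colors θ(b) ± 1 for q satisfies the edge qb_k. Give q this color. For j < k, the difference on qb_j is now an endpoint of its allowed interval, whatever the sign of that edge. Move each such b_j slightly in the appropriate direction. This colors the original graph. ∎

After every fold we **clean**: we repeatedly delete the interior vertices of a nonfacial 4-cycle. By Lemma 4, this also preserves badness.

Call the two sides of the local bipartition *black* and *white*. Draw in each quadrilateral the diagonal joining its black corners. These diagonals form a plane multigraph M on the black vertices. Its faces correspond to the white vertices.

The *image* of a set of black vertices is what remains of it after the identifications and deletions. We need the following property.

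> (∗) Under a fold at a white vertex, and under cleaning, the image of an M-connected set is M-connected or empty.

Indeed, in a fold the diagonals around q either collapse or become the diagonal bb_k. In cleaning, an M-path can enter or leave the interior of a 4-cycle only through its two black vertices, and these become adjacent in M.

## 5. Confining the charged faces

A point of Σ is *quiet* for a fine sequence if some neighborhood of it meets no charged face of G_i for all large i.

**Proposition 9.** Every x ∈ Σ∖Y has an open neighborhood U, depending only on x and Y, with the following property. Any fine sequence can be replaced by a fine sequence for which all previously quiet points are quiet, and at most κ points of U are not quiet.

*Proof.* Choose a coordinate disc around x whose closure avoids Y. Well inside it choose a regular hexagon P centered at x. Let U be an open disc around x with closure in the interior of P.

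For large i, the graph G_i is bipartite with quadrilateral faces on a fixed neighborhood of P. Subdivide P into equilateral triangles of small side η, and call the resulting graph N. It is 3-connected. Take G = G_i with mesh much smaller than η. Constants in O(η) will not depend on η or i.

**Step 1: we make N a subgraph of M.**

For v ∈ V(N), let X_v be the set of black corners of faces meeting the closed disc of radius η/4 about v. For e = uv ∈ E(N), let L_e be the set of black corners of faces meeting the closed middle half of e. Put W_e = X_u ∪ L_e ∪ X_v.

The sets X_v and W_e are M-connected. Any two of the sets X_v and L_e are at distance more than 10 in G, except for X_v and L_e when v is an end of e.

We perform two rounds of folds at white vertices, cleaning after each fold. Only black vertices are merged. We verify below that the image of X_v never becomes empty.

*First round.* Treat the vertices v of N in turn. While the image of X_v has more than one vertex, choose an M-edge yy′ within it. If the image contains a merged vertex, take that vertex as y. Fold at a white corner q of the face with diagonal yy′, using a spare other than y and y′.

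The image of X_v always contains at most one merged vertex. So y′ is an original vertex of X_v, and q is adjacent to it in G. Every original vertex absorbed in this fold is therefore within distance 2 of X_v in G. At the end of the round, each X_v has become a single vertex h_v, its *hub*.

*Second round.* Treat the edges e = uv of N in turn. While h_u and h_v are not adjacent in M, take the first edge h_u y′ of an M-path between them in the image of W_e. Fold at a white corner q of the corresponding face. Use h_v as the spare if it is adjacent to q. Otherwise use any spare other than h_u and y′.

Inductively, y′ is an original vertex of L_e, and every newly absorbed vertex is within distance 2 of L_e in G. By the separation of our sets, no hub other than h_u and h_v lies in the image of W_e or is adjacent to q. So distinct hubs are never identified. By (∗), adjacent hubs remain adjacent.

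Both rounds terminate, since each fold removes a vertex. Throughout, the contracted subgraphs have diameter O(η). Drawing the contractions close to these subgraphs keeps all faces of diameter O(η). Also, the images of distinct sets W_e and W_{e′} can meet only in the image of X_v for a common end v.

It remains to check that cleaning never deletes the whole image of some X_v. Suppose this first happens inside a 4-cycle C, which has diameter O(η).

Choose three vertices of N far from C. By 3-connectivity, there are paths in N from v to them that are disjoint except at v. Along each path take the union of the images of the sets W_e. By (∗) these three unions are M-connected, and they are disjoint outside the image of X_v. Each must contain a black vertex of C. But C has only two black vertices, a contradiction.

**Step 2: we empty the triangles of N.**

Now M contains a copy of N drawn within O(η) of the original lattice. A 3-connected planar graph has the same facial cycles in every plane embedding. The triangles of the copy are small, so they are its bounded faces. For small η they cover a fixed neighborhood of the closure of U.

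While some black vertex lies strictly inside one of these triangles, fold at it and clean. Each such fold takes place within that triangle and merges only white vertices.

No hub is deleted, again because N is 3-connected and a 4-cycle has only two black vertices. If a side of a triangle runs inside a cleaned 4-cycle, then its ends are the two black vertices of that cycle. We keep it as the diagonal of the new face. Thus the copy of N is unchanged, and faces still have diameter O(η).

At the end, no black vertex is inside a triangle. There are no parallel edges in M, since they would give a K₂,₃. So each triangle is a face of M. It contains exactly one white vertex, which is adjacent to its three corners.

Carry out Steps 1 and 2 for a sequence η → 0, with indices i → ∞. The long faces are untouched, so we obtain a fine sequence. By a diagonal argument over a countable base of Σ, pass to a subsequence in which every non-quiet point is a limit of charged faces, one from each graph.

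**Step 3: quiet points stay quiet.**

Consider either Step 1 or Step 2. Only vertices of one color are merged during that step. Interpret switching at a merged vertex as switching at all its original members.

A fold merges vertices along neutral two-edge paths. By induction, any two members of a merged vertex are joined, in the graph at the start of the step, by a walk of diameter O(η) that is neutral after the switchings.

A charged quadrilateral at the end of the step therefore lifts to a charged closed walk within distance O(η) of it. That walk contains a charged cycle, whose interior contains a charged face. So every new charged face is within O(η) of an old one.

**Step 4: at most κ points of U are not quiet.**

We first show how to turn a charged face meeting U into a hexagonal face nearby.

Give each edge of M the charge of its quadrilateral. Let p be an end of the diagonal of the charged face. In the lattice, p has neighbors v₁,…,v₆ in cyclic order, and at least one spoke pv_j is charged.

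Let v_j v_{j+1} a be the triangle on the other side of v_j v_{j+1} from p. Fold at its white vertex with spare a, and clean. If v_j and v_{j+1} have no common neighbors in M except p and a, this contracts v_j v_{j+1} and merges the resulting parallel edges. The graph M is again locally a simple triangulation. The two spokes become one, whose charge is the sum of theirs.

Divide v₁,…,v₆ into three consecutive blocks as follows.

- If two consecutive spokes have different charges, make their ends singleton blocks, and let the other four vertices form the third block.
- If all six spokes are charged, use blocks of sizes 3, 2 and 1.

Contract each block, one edge at a time. In the triangular lattice, the condition on common neighbors holds at each of these contractions.

Now p has three spokes, and two of them have different charges. Let q be the white vertex between those two. Both p and q have degree 3 in the signed graph, so Lemma 6 lets us delete pq. The graph remains bad and has a new hexagonal face. This face is not inside any 4-cycle, because the graph was clean before the deletion. All changes occur within O(η) of p.

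Suppose U has κ+1 non-quiet points. Far along the sequence, make this modification near each of them. Let H be a minimal bad subgraph of the result.

The edges of H have diameter O(η), so its edge-width is large. By Lemma 5, it has at most κ long faces, and all its faces are discs of diameter O(η). Each of the κ+1 hexagons lies in a face of H, and that face must be long. These faces are distinct, because the κ+1 points are fixed and η → 0. This is a contradiction. ∎

**Corollary 10.** If a fine sequence exists, then there are a fine sequence (G_i) and a closed disc B such that, for large i, all charged faces and all long faces of G_i lie in B.

*Proof.* Choose small open discs with disjoint closures around the points of Y. Cover the rest of Σ by finitely many neighborhoods from Proposition 9, and apply that proposition to each in turn.

Only finitely many non-quiet points now lie outside the chosen discs. These points and discs all lie in the interior of a single smooth closed disc B. Every point of the compact set Σ∖int B is quiet, and the assertion follows. ∎

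## 6. Coloring when the charged faces lie in a disc

**Proposition 11.** No fine sequence exists.

*Proof.* Take (G_i) and B as in Corollary 10. Fix closed discs B ⊂ B₁ ⊂ B₂, each in the interior of the next.

If Σ is nonorientable, also fix 200 orientation-reversing closed curves γ₁,…,γ₂₀₀ that avoid B. Choose them to pass through distinct points x₁,…,x₂₀₀ of B₁, respectively, with no point lying on three of the curves.

Let G = G_i with i large. We construct a function satisfying (1), contradicting that G is bad.

**Step 1: a dual network.**

Orient all faces, coherently on a neighborhood of B₂. Let D be the part of the dual multigraph induced by the faces meeting B₂, with loops omitted.

A flow on D is an antisymmetric function f on the corresponding edges of G. We extend it by zero to all other edges. Its net outflow at a face F is f(∂F).

Call a face a *terminal* if it meets B, and *marked* if it meets B₁. Give capacity 1 to the edges of D incident with terminals, and capacity 9/10 to the others.

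In the nonorientable case, choose a face F_j containing x_j in its closure. These 200 faces are distinct, marked and not terminals. Form D⁺ by adding a root ρ, joined to each F_j by an edge of capacity 9/400. The total capacity at ρ is 9/2.

We claim the following.

- **(i)** Every cut of D separating two terminals has capacity at least 4.
- **(ii)** Every cut of D⁺ separating a terminal F from ρ has capacity at least 4. If F is long, its capacity is at least 9/2.

A cut with at least five edges of D has capacity at least 9/2. So consider a cut with at most four edges of D.

The corresponding edges of G form either a forest with tiny components or the boundary of one quadrilateral face Q. Any two marked faces other than Q can be joined by a curve in B₂ avoiding these edges. Hence all marked faces, except possibly Q, lie on one side of the cut.

In (i), Q must then be a terminal, and the capacity is 4. In (ii), if F = Q, then F is not long and the capacity is at least 4. Otherwise all root edges are cut, except possibly an edge to Q. The four edges of Q more than compensate for that exception. This proves the claim.

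**Step 2: flows with the correct sums on faces.**

Replace each edge by parallel copies of capacity ε = 1/800. All multiplicities are even. Split off every vertex other than the terminals and the root, discarding loops. (Splitting is used similarly in [N].)

The new edges correspond to edge-disjoint trails of copies. So a flow of absolute value less than ε on the new edges lifts to a flow strictly within the original capacities. The lifted flow has zero net outflow at every removed vertex.

Write d(A) for the capacity leaving a vertex set A in the split network.

First do this in D. By (i), every nontrivial cut of the split network has capacity at least 4. Give every edge the interval (−ε,ε). For a partition into k ≥ 2 parts A_j, the crossing intervals have total length ∑ d(A_j) ≥ 4k.

The charges of all faces sum to zero, and all non-terminals are neutral. So Lemma 3(b) applies with β(F) = c(∂F). It gives a function f₀, strictly within the capacities, with

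$$f_0(\partial F)\equiv c(\partial F)\pmod 4\ \text{ for all faces } F,\qquad \sum_F f_0(\partial F)=0.$$

In the nonorientable case we need a second solution, with total 4. Split off in D⁺ instead. By (i) and (ii), every nontrivial cut again has capacity at least 4. Direct the root edges toward ρ and give them the interval (0,ε). Give the other edges the interval (−ε,ε).

Consider a partition A₀,…,A_{k−1} with k ≥ 2 and ρ ∈ A₀. Let s be the capacity of the crossing root edges. The crossing intervals have total length

$$\bigl(d(A_0)-s\bigr)+\sum_{j\ge1}d(A_j)\ \ge\ 4(k-1). \tag{3}$$

This inequality is strict. To see it, fix a long face F, which exists because the sequence is fine.

- If F ∉ A₀, then its part has d ≥ 9/2 by (ii).
- If F ∈ A₀, apply (ii) to A₀∖{ρ}. This gives (d(A₀) − s) + (d(ρ) − s) ≥ 9/2 ≥ d(ρ). Hence d(A₀) − s ≥ d(A₀)/2 > 0.

Apply Lemma 3(b) with β(ρ) = 0 and the same β as before on the terminals. The inflow at ρ is a multiple of 4 lying in (0, 9/2), so it equals 4.

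Lift this flow to D⁺ and restrict it to D. The face sums of the terminals have the correct residues and add up to 4. The face F_j has sum −a_j, where a_j is the flow on its root edge and |a_j| ≤ 9/400. All other faces have sum zero.

We cancel the sum at F_j using γ_j. The faces meeting γ_j are connected in the dual through edges meeting γ_j, and they cannot be oriented coherently across those edges. So these dual edges contain an orientation-reversing cycle. They also contain a path, possibly trivial, from F_j to that cycle, meeting it only at its end.

Send a_j along the path and a_j/2 around the cycle. The contributions of the cycle cancel at each of its faces except the end of the path. There they add, because the cycle reverses orientation. Choosing the sign suitably, they absorb the amount a_j.

For large i, these corrections avoid all edges of terminals, and each edge is used by at most two of them. They change each edge value by at most 9/200. We obtain f₁ with

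$$f_1(\partial F)\equiv c(\partial F)\pmod 4\ \text{ for all faces } F,\qquad \sum_F f_1(\partial F)=4.$$

Both f₀ and f₁ have absolute value less than 1 on edges of terminals, and at most 0.945 on all other edges.

**Step 3: noncontractible cycles.**

If Σ is orientable, put f = f₀. Otherwise the cycle z from (2) has f₀(z) = 0 and f₁(z) = 2. Since c(z) ∈ {0,2}, we can choose f ∈ {f₀, f₁} with f(z) ≡ c(z) (mod 4).

In both cases f − c vanishes modulo 4 on face boundaries. It therefore defines a homomorphism φ: H₁(Σ;ℤ) → ℝ/4ℤ, and φ vanishes on torsion.

We remove φ by a small correction, in the spirit of [DGMVZ]. Fix, independently of i, smooth closed 1-forms ω₁,…,ω_r dual to a basis of H₁(Σ;ℤ) modulo torsion. By subtracting exact forms, we may assume that they vanish on B₁. Then φ is represented modulo 4 by ω = ∑ t_j ω_j for some t_j ∈ [0,4). Put

$$f'(e)=f(e)-\int_e\omega.$$

The integral is zero on edges of terminals, since these lie in B₁. On any edge it is a difference of values of a local primitive of ω, so it tends to zero uniformly with the mesh.

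For large i we thus have |f′| < 1 on every edge. By construction, f′(W) ≡ c(W) (mod 4) for every closed walk W. So f′ satisfies (1), a contradiction. ∎

## 7. Proof of Theorem 1

Section 2.2 shows that statement 1 implies statement 2. The converse follows from Lemma 3(a) on the sphere, and from Lemma 7 and Proposition 11 on every other surface.

The numerical bounds follow as in [KNNW]. Forests have χ_c ≤ 2. For any other graph, write χ_c = 2ℓ/q < 4 with ℓ ≤ n a cycle length. Then q ≥ ⌊ℓ/2⌋ + 1, so

$$\chi_c\le 4-\frac{4}{\ell+1}\quad(\ell\text{ odd}),\qquad \chi_c\le 4-\frac{8}{\ell+2}\quad(\ell\text{ even}).$$

Both expressions are at most 4 − 2/⌊(n+1)/2⌋. In a bipartite graph ℓ is even, and the second expression is at most 4 − 4/⌊(n+2)/2⌋. ∎

The proof gives no explicit value of w. It also does not classify the individual bad signatures of a nonorientable quadrangulation. It would be interesting to know whether, for large edge-width, all of them arise from the obstruction of Section 2.2 on a subgraph.
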